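# A short proof of the lower bounds for hull numbers of torus links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Izmestiev proved that the $(p,q)$-torus link with $p\le q$ has hull number at least $p/2$, and at least $3p/5$ if $p$ divides $q$. We give a short proof of the first bound from a central element of the link group and a pair of companion matrices. It needs neither the Rost–Zieschang theorem nor any surgery on surfaces. We also shorten the proof of the second bound. A final section, not needed for these proofs, extends the bound $3p/5$ to all polygonal or smooth torus links.

## 1. Introduction

Let $L\subset\mathbb R^3$ be a union of disjoint simple closed curves. For a plane $S$, let $\#S$ be the number of points of $S\cap L$, where a point at which $L$ touches $S$ without changing sides counts twice. This number is even or infinite. The *$n$-th hull* of $L$ is the set of points $c$ such that $\#S\ge 2n$ for every plane $S$ through $c$. The *hull number* $u$ of a link type is the largest $n$ such that every representative has a nonempty $n$-th hull.

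**Known results.** Cantarella, Kuperberg, Kusner and Sullivan [CKKS] introduced these notions and showed that a knotted curve of finite total curvature has a nonempty second hull. Izmestiev [I] proved the following two theorems. I know of no later proof or improvement of either.

**Theorem A.** *Let $L$ represent the torus link $T(p,q)$, where $1\le p\le q$. There is a point $c$ such that $\#S\ge p$ for every plane $S$ through $c$. Hence $u(T(p,q))\ge p/2$.*

**Theorem B.** *Let $L$ have $p$ components, no two of which form a split link. There is a point $c$ such that every plane through $c$ meets at least $3p/5$ components. In particular, $u(T(p,q))\ge 3p/5$ if $p$ divides $q$.*

Izmestiev's proof of Theorem A has two substantial ingredients. One is the theorem of Rost and Zieschang [RZ] that fewer than $p$ meridians generate a free group with a basis of meridians. The other is a minimal-counterexample argument that performs surgery on a sphere along its intersections with the torus carrying $L$.

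**What is new.** Our proof of Theorem A (§§2–3) removes both ingredients. The surgery is replaced by the fact that the centre of a proper amalgam lies in the amalgamated subgroup. The Rost–Zieschang theorem is replaced by a rank computation with explicit matrices. Beyond linear algebra, we use only the theorems of Helly and van Kampen, the Wirtinger presentation, and normal forms in an amalgam. The representative $L$ need not be smooth or polygonal.

For Theorem B (§4) we follow Izmestiev's route, but replace the clique-covering lemma of Horák and Sauer [HS] by a weighted count.

The method also gives a stronger bound (§5), which appears to be new.

**Theorem C.** *Let $L$ be a polygonal or smooth representative of $T(p,q)$, where $1\le p\le q$. Then the $\lceil 3p/5\rceil$-th hull of $L$ is nonempty.*

The examples in [I] show that this is sharp for $T(p,p)$ and $T(5,6)$.

**Credit for ideas.** The use of Helly's theorem comes from [CKKS] and [I], and grouping four half-spaces into two pairs comes from [I]. Cornwell [C] used representations sending meridians to pseudo-reflections to compute the meridional rank of torus knots. Our matrices follow Levelt's construction of hypergeometric groups (see [BH]). Lemma 3 is a case of Scott's inequality [S]. We prove everything we need from these sources for Theorems A and B.

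## 2. Four half-spaces

**Lemma 1.** *Let $\mathcal F$ be a family of open half-spaces that covers $\mathbb R^3$ and includes every open half-space whose closure misses $L$. Then four members of $\mathcal F$, with repetitions allowed, cover $\mathbb R^3$ and have a common point outside $L$.*

*Proof.* Take a closed cube with $L$ in its interior. Six members of $\mathcal F$ cover its complement, and finitely many more cover the cube. Write all these as $\{f_i>0\}$ with $f_i$ affine. The function $\max_i f_i$ is positive and tends to infinity at infinity, so it attains its minimum at some point $o$.

Discard the $f_i$ with $f_i(o)\le0$. The maximum is unchanged near $o$, so $o$ is still a local minimum, and by convexity a global one. The remaining half-spaces therefore cover $\mathbb R^3$, and all contain $o$. By Helly's theorem applied to their complements, four of them cover $\mathbb R^3$. Their intersection is open and nonempty, so it is not contained in $L$. ∎

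## 3. Proof of Theorem A

### A central element

Up to reflection, $T(p,q)$ is the closure of a $p$-strand braid made of $q$ equal blocks. In each block the first strand passes under all the others. If the meridians entering a block are $x_i,\dots,x_{i+p-1}$, then those leaving it are $x_{i+1},\dots,x_{i+p}$, and their product is unchanged. So the Wirtinger presentation of $G=\pi_1(\mathbb R^3\setminus L)$ is

$$G=\langle\, x_i\ (i\in\mathbb Z/q)\ \mid\ x_ix_{i+1}\cdots x_{i+p-1}\text{ is independent of } i\,\rangle .$$

Call this common product $a$. Then $x_ia=x_ix_{i+1}\cdots x_{i+p}=ax_{i+p}$, so

$$z=a^q$$

is central. A *meridian* will mean any conjugate of some $x_i^{\pm1}$.

For a connected open set $U\subset\mathbb R^3$, the set $U\setminus L$ is connected. Let $G_U$ be the image of $\pi_1(U\setminus L)$ in $G$. A change of base point conjugates $G_U$, so it does not affect whether $z\in G_U$.

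**Lemma 2.** *Let $U$, $V$ and $U\cap V$ be connected open sets with $U\cup V=\mathbb R^3$, and take the base point in $U\cap V$. If $z\notin G_{U\cap V}$, then one of $G_U,G_V$ equals $G_{U\cap V}$ and the other equals $G$. So in every case $z\in G_U$ or $z\in G_V$.*

*Proof.* Put $E=G_{U\cap V}$. By van Kampen's theorem, homomorphisms on $G_U$ and $G_V$ that agree on $E$ extend uniquely to $G$. That is, $G=G_U*_EG_V$.

Suppose $E$ is proper in both factors. Write $z$ as a product of $k\ge1$ elements taken alternately from $G_U\setminus E$ and $G_V\setminus E$, ending, say, in $G_U$. Take $y\in G_V\setminus E$. The reduced form of $zy$ has length $k+1$ and ends in $G_V$. That of $yz$ is shorter or ends in $G_U$. So $zy\ne yz$, a contradiction. Hence one factor equals $E$, and then the other equals $G$. ∎

### Measuring subgroups

Let $A$ be the companion matrix of $t^p-2$. Let $B$ be the companion matrix of a monic divisor of $t^q-1$ of degree $p$ in $\mathbb C[t]$, which exists because $p\le q$. Then $A^p=2I$ and $B^q=I$. The two matrices differ only in the last column.

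Define $\rho(x_i)=B^iAB^{-i-1}$. The product

$$\rho(x_i)\cdots\rho(x_{i+p-1})=B^iA^pB^{-i-p}=2B^{-p}$$

is independent of $i$, so $\rho$ is a representation $G\to GL_p(\mathbb C)$. Since $\rho(x_i)-I=B^i(A-B)B^{-i-1}$, we have

$$\rho(z)=2^qI,\qquad \operatorname{rank}(\rho(g)-I)\le1\ \text{ for every meridian } g.$$

For a subgroup $\Gamma\le G$, let $C(\Gamma)$ be the span of the columns, and $R(\Gamma)$ the span of the rows, of all the matrices $\rho(g)-I$ with $g\in\Gamma$. Put

$$W(\Gamma)=C(\Gamma)\oplus R(\Gamma),\qquad w(\Gamma)=\dim W(\Gamma).$$

It suffices to let $g$ range over generators of $\Gamma$, because

$$XY-I=(X-I)Y+(Y-I)=(X-I)+X(Y-I).$$

(Taking $Y=X^{-1}$ handles inverses.) Thus $w$ is monotone and invariant under conjugation, and

$$W(\langle\Gamma,\Gamma'\rangle)=W(\Gamma)+W(\Gamma'),\qquad z\in\Gamma\ \Longrightarrow\ w(\Gamma)=2p. \tag{1}$$

We write $w(U)$ for $w(G_U)$.

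**Lemma 3.** *If $g_1,\dots,g_m$ are meridians and $g_1\cdots g_m=1$, then $w(\langle g_1,\dots,g_m\rangle)\le m$.*

*Proof.* Write $\rho(g_j)-I=c_jr_j$ with $c_j$ a column and $r_j$ a row. Put $r_j'=r_j\,\rho(g_{j+1}\cdots g_m)$. Then $r_j'-r_j$ lies in the span of $r_{j+1},\dots,r_m$, so the $r'_j$ span the same space as the $r_j$. Telescoping gives

$$0=\rho(g_1\cdots g_m)-I=\sum_j(\rho(g_j)-I)\,\rho(g_{j+1}\cdots g_m)=\sum_jc_jr'_j .$$

So the $p\times m$ matrix with columns $c_j$ and the $m\times p$ matrix with rows $r_j'$ have product zero. Their ranks therefore add up to at most $m$. ∎

### The small side of a plane

**Lemma 4.** *A plane $S$ with $\#S<2p$ lies in an open half-space $H$ with $w(H)\le\#S$.*

*Proof.* Choose coordinates with $S=\mathbb R^2\times\{0\}$, and let $N=S\times(-\varepsilon,\varepsilon)$ be a thin slab. We claim that $G_N$ lies in a subgroup generated by $\#S$ meridians with product $1$. For a transverse plane, these are just the usual generators of the punctured plane.

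In general, each point $s_j\in S\cap L$ has a neighbourhood $O_j$ such that $\pi_1(O_j\setminus L)$ is generated by a meridian $g_j$. Take small disjoint discs $D_j\subset S$ around the $s_j$. For small $\varepsilon$, the cylinders $D_j\times(-\varepsilon,\varepsilon)$ lie in the $O_j$ and their interiors cover $L\cap N$. Join the $\partial D_j$ to the base point in $S$ so that their product is a large circle, which is trivial in $G$. Base the $g_j$ by the same paths. Van Kampen's theorem gives $G_N\subset\langle g_1,g_2,\dots\rangle$. By linking numbers, $\partial D_j$ represents $g_j^{\pm1}$ where $L$ changes sides, and $1=g_jg_j^{-1}$ where it does not. This proves the claim.

Lemma 3 gives $w(N)\le\#S<2p$, so $z\notin G_N$. By Lemma 2, one of the two open half-spaces with intersection $N$ has group $G_N$. ∎

### Conclusion

Suppose that every point lies on a plane $S$ with $\#S<p$. By Lemma 4, the open half-spaces $H$ with $w(H)<p$ cover $\mathbb R^3$. By Lemma 1, four of them, $H_1,\dots,H_4$, cover $\mathbb R^3$ and share a base point $o\notin L$.

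Put $U=H_1\cup H_2$ and $V=H_3\cup H_4$. The sets $U$, $V$ and $U\cap V$ are star-shaped about $o$, hence connected. By van Kampen's theorem and (1),

$$w(U)\le w(H_1)+w(H_2)<2p,\qquad w(V)\le w(H_3)+w(H_4)<2p .$$

So $z$ lies in neither $G_U$ nor $G_V$, contradicting Lemma 2. This proves Theorem A. ∎

## 4. Proof of Theorem B

No convex set contains one component of $L$ and misses another, since those two components would form a split link.

Suppose every point lies on a plane meeting at most $n$ components, where $n<3p/5$. The components missed by such a plane all lie on one side of it. So the plane lies in an open half-space meeting at most $n$ components. By Lemma 1, four half-spaces $H_1,\dots,H_4$, each meeting at most $n$ components, cover $\mathbb R^3$.

For each component $L_i$, let $T_i=\{\alpha: H_\alpha\cap L_i\neq\emptyset\}$. Any two of these sets intersect. Otherwise the convex set $\mathbb R^3\setminus\bigcup_{\alpha\in T_i}H_\alpha$ would contain some $L_j$ and miss $L_i$. Each $\alpha$ lies in at most $n<p$ of the $T_i$, so no $T_i$ is a singleton. The two-element sets among the $T_i$ either share an element, say $1$, or form a triangle, say on $\{1,2,3\}$.

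- In the first case, give $1,2,3,4$ the weights $2,1,1,1$. Every $T_i$ has weight at least $3$, so $3p\le5n$.
- In the second case, use the weights $1,1,1,0$. Every $T_i$ has weight at least $2$, so $2p\le3n$.

Both contradict $n<3p/5$.

If $p$ divides $q$, then $T(p,q)$ has $p$ components with pairwise linking numbers $\pm q/p\neq0$. Each component that meets a plane $S$ contributes at least $2$ to $\#S$, which gives the bound on $u$. ∎

This completes the proofs of the lower bounds in [I].

## 5. The bound 3p/5 for all torus links

We return to the notation of §3. We need a relative form of Lemma 3.

**Lemma 5.** *Suppose a product of $k$ meridians and some elements of a subgroup $\Gamma$, in any order, equals $1$. Then adjoining these meridians to $\Gamma$ raises $w$ by at most $k$.*

*Proof.* Define $c_j,r_j,r_j'$ for the $k$ meridian factors as in Lemma 3. The $r_j'$ and the $r_j$ have the same span modulo $R(\Gamma)$. Reduce the columns of the telescoping sum modulo $C(\Gamma)$. The terms from $\Gamma$ vanish, leaving $\sum\bar c_jr'_j=0$ with $k$ terms. So the spans of the $\bar c_j$ and of the $r_j'$ have total dimension at most $k$. ∎

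*Proof of Theorem C.* Suppose every point lies on a plane $S$ with $\#S\le m$, where $m<6p/5$.

First let $L$ be polygonal. For small $\varepsilon$, the boundary of the half-space in Lemma 4 misses the vertices of $L$ and meets $L$ in at most $m$ points. Lemma 1 then gives a cover $H_1,\dots,H_4$ by half-spaces with such boundaries, with a common base point $o$, and with $w_i:=w(H_i)\le m$. All the open sets used below are star-shaped about $o$.

Put $G_{ij}=G_{H_i\cap H_j}$. Call the pair $ij$ *full* if $z\in G_{H_i\cup H_j}$. For a full pair, $W(G_{H_i})+W(G_{H_j})$ has dimension $2p$, and both summands contain $W(G_{ij})$. Hence

$$w(G_{ij})\le w_i+w_j-2p\qquad\text{if } ij \text{ is full}. \tag{2}$$

**Case 1: all three pairs containing some index, say $1$, are full.** Since $w_1<2p$, we have $z\notin G_{H_1}$. Lemma 2, applied to $H_1$ and $H_2\cup H_3\cup H_4$, gives $G_{H_1}=\langle G_{12},G_{13},G_{14}\rangle$. By (2), $w_1\le 3w_1+w_2+w_3+w_4-6p$. So $6p\le5m$, a contradiction.

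If three of the half-spaces cover $\mathbb R^3$, say $H_1,H_2,H_3$, replace $H_4$ by $H_3$. Lemma 2 then puts us in Case 1. So we may assume that no three cover.

**Case 2: every index lies in a pair that is not full.** By Lemma 2, two such pairs cannot be disjoint. After renumbering, the pairs $14,24,34$ are not full and the pairs $12,13,23$ are full. By (2), the group $\Gamma=\langle G_{12},G_{13},G_{23}\rangle$ satisfies

$$w(\Gamma)\le6m-6p .$$

*Coordinates.* Since no three of the half-spaces cover, Farkas' lemma lets us write $H_i=\{t_i>0\}$ with affine functions satisfying $t_1+\dots+t_4=1$. Their linear parts have rank $3$, since otherwise Helly's theorem in the plane would give a cover by three. So the $t_i$ are the barycentric coordinates of a tetrahedron.

For small $\delta>0$, the plane $\Pi=\{t_4=\delta\}$ meets $L$ transversally in at most $m$ points, none on any $\partial H_i$. Move $o$ to a generic point of $\Pi$ inside the tetrahedron. Each point of $L\cap\Pi$ then determines a meridian, joined to $o$ by a straight segment.

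For $i\le3$, let $M_i$ be the list of meridians of those points that lie in $H_i$ and in neither of the other two of $H_1,H_2,H_3$. The meridians of all other points lie in $\Gamma$. Renumber so that $M_3$ is a longest list. Then $|M_1|+|M_2|\le 2m/3$.

*The group $G$ is generated by $\Gamma$, $M_1$ and $M_2$.* For small $\varepsilon<\delta$, put $K=\{t_4<\delta+\varepsilon\}$ and $K'=\{t_4>\delta-\varepsilon\}$. The sets $K\cap(H_1\cup H_2)$ and $H_3\cup H_4$ cover $\mathbb R^3$, and $34$ is not full. So Lemma 2 gives $G=\langle G_{K\cap H_1},G_{K\cap H_2}\rangle$.

The sets $K\cap H_1$ and $H_2\cup H_3\cup K'$ also cover $\mathbb R^3$, and $z\notin G_{K\cap H_1}$. So Lemma 2 gives

$$G_{K\cap H_1}\subset\langle G_{12},\,G_{13},\,G_{H_1\cap K\cap K'}\rangle\subset\langle\Gamma,M_1\rangle .$$

The last inclusion holds because $K\cap K'$ is a thin slab around $\Pi$. In the same way, $G_{K\cap H_2}\subset\langle\Gamma,M_2\rangle$.

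*Lemma 5 applies to $M_1$ and to $M_2$.* Consider the sector $\{t_2\le t_2(o),\ t_3\le t_3(o)\}$ of $\Pi$. It lies in $H_1$ and contains all the points that define $M_1$. Its two boundary rays lie in $H_1\cap H_2$ and $H_1\cap H_3$. The ordered product of the meridians in the sector is a loop that leaves along one ray, travels outside a large ball containing $L$, and returns along the other ray.

The outside of the ball is simply connected, and the wedges $H_1\cap H_2$ and $H_1\cap H_3$ have unbounded intersection. So the outer part of the loop can be rerouted inside the union of these wedges. Hence the product lies in $\Gamma$. Its factors are the members of $M_1$, once each, and elements of $\Gamma$. This is a relation of the kind in Lemma 5. The same argument applies to $M_2$.

Applying Lemma 5 twice gives

$$2p=w(G)\le w(\Gamma)+|M_1|+|M_2|\le 6m-6p+\tfrac23m .$$

Again $6p\le5m$, a contradiction.

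**Smooth curves.** Inscribe in $L$ a polygon $P$ of the same link type, with more than $m$ vertices on each component. A plane that meets $L$ at most $m$ times contains no component of $P$, so it meets $P$ in finitely many points and arcs. Count each arc like a point: once if $P$ changes sides there, and twice otherwise. Replacing a subarc of a curve by its chord never increases this count [CKKS, Lemma 2], so the total is at most $m$.

The proof of Lemma 4 applies to $P$ with these arcs among the $s_j$, and nearby parallel planes meet $P$ in at most $m$ points. We therefore obtain half-spaces $H_1,\dots,H_4$ as above for $P$, and the same contradiction follows. ∎
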